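\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liec}{\mathfrak{c}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The Torelli problem for del Pezzo fibrations]
{Prym--Tyurin varieties of type $E$ and the Torelli problem for del Pezzo fibrations}
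\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanev showed in 1989 that the intermediate Jacobian of a threefold with a
Lefschetz pencil of del Pezzo surfaces is a Prym--Tyurin variety. In degrees
$3$, $2$, $1$ it comes from a covering of the projective line whose group is
the Weyl group of type $E_6$, $E_7$, $E_8$. For every such covering with
sufficiently many branch points, we prove that the singular locus of the theta
divisor has codimension $8$, $10$, $14$ in the abelian variety, and that the
theta divisor determines the covering. We deduce a global Torelli theorem for
Lefschetz del Pezzo fibrations of degree at most $3$ whose number of singular
fibers exceeds an explicit constant.
\end{abstract}
\maketitle

\section{Introduction}

The intermediate Jacobian $J(X)$ of a smooth rationally connected complex
threefold $X$ is a principally polarized abelian variety. Clemens and Griffiths
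\cite{CG} answered two questions about it in the case of a cubic threefold:
$J(X)$ is not a product of Jacobians of curves, and $J(X)$ determines $X$.
For a conic bundle over a rational surface $J(X)$ is a Prym variety, and its
theta divisor can be studied with the theory of Mumford, Beauville, and
Shokurov (see \cite{Mu,Be,Sh}). Alexeev \cite{Al} applied this theory to del
Pezzo fibrations of degree $4$.

For del Pezzo fibrations of degree at most $3$ one needs the more general
Prym--Tyurin varieties (see \cite{Ty,K1}). Kanev \cite{K2,K3} described $J(X)$
in these terms and attached a Prym--Tyurin variety to a covering of $\PP^1$
whose monodromy is a Weyl group. Types $A$ and $D$ give Jacobians and Prym
varieties. Much less is known in type $E$. The closest result on the Torelli
problem that we know of is due to Alexeev--Donagi--Farkas--Izadi--Ortega
\cite{ADFIO}: for type $E_6$ and $24$ branch points the Prym--Tyurin map is
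generically finite. We are not aware of an analogue of Mumford's theorem on the
singular locus of the theta divisor, or of an injectivity theorem. We will
answer both questions of Clemens and Griffiths in type $E$ when the number of
branch points is large. The covering is not assumed to be general.

\subsection{Prym--Tyurin varieties of type $E$}
Let $\lieg$ be the simple Lie algebra of type $E_r$ $(r=6,7,8)$, let $G$ be its
adjoint group, and let $T\subset G$ be a maximal torus with Lie algebra $\lieh$.
We identify $\lieh$ with its dual via the invariant form $(\ ,\ )$ for which
the roots have square $2$. Denote by $\Delta\subset Q\subset Q^*$ the root
system, the root lattice, and the weight lattice, by $W$ the Weyl group, and by
$h$ the Coxeter number. Put $D:=\dim\lieg$.

A {\em simple $W$-covering} is a connected Galois covering $\pi:C\to\PP^1$ with
group $W$ whose local monodromies are reflections. Let $B$ be its branch set
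and $n:=|B|$. Consider the following sheaves in the analytic topology of
$\PP^1$:
\[
\Lambda:=(\pi_*Q^*)^W,\qquad \liec:=(\pi_*\cO_C\otimes\lieh)^W .
\]
The {\em Prym--Tyurin variety} of $\pi$ is
\[
P:=H^1(\PP^1,\liec)/H^1(\PP^1,\Lambda).
\]
It has dimension $n/2-r$, and the cup product defines a principal polarization
$\omega$ on it (see Section \ref{sec:family}). Let $\Theta\subset P$ be a theta
divisor. All isomorphisms of principally polarized abelian varieties are
required to preserve the polarizations.

Our results involve the number $m$ in the table below and the two constants
\[
n_1:=4(m+1)|\Delta|,\qquad n_2:=8|\Delta|\big((m+1)D+1\big).
\]
\begin{center}
\begin{tabular}{c|ccccc}
type & $|\Delta|$ & $D$ & $m$ & $n_1$ & $n_2$\\
\hline
$E_6$ & $72$ & $78$ & $8$ & $2592$ & $404928$\\
$E_7$ & $126$ & $133$ & $10$ & $5544$ & $1475712$\\
$E_8$ & $240$ & $248$ & $14$ & $14400$ & $7144320$
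\end{tabular}
\end{center}

\subsection{The singular locus of the theta divisor}
The codimension of $\Sing\Theta$ in the abelian variety is $2$ for a product,
at most $4$ for a Jacobian of dimension $\geq4$, and at most $6$ for the Prym
variety of an \'etale double covering, if its dimension is $\geq7$ (see
\cite{De}). In type $E$ we have the following.

\begin{theorem}\label{t1}
For every simple $W$-covering with $n\geq n_1$, the singular locus of $\Theta$
is non-empty and has codimension exactly $m$ in $P$. At a general point of each
component of codimension $m$, the tangent cone of $\Theta$ is a quadric of rank
$m$.
\end{theorem}

Since $\dim\Sing\Theta$ is upper semicontinuous, we obtain at once:

\begin{corollary}\label{c1}
If $n\geq n_1$, then $(P,\omega)$ is indecomposable, and it lies neither in the
closure of the locus of Jacobians nor in the closure of the locus of Prym
varieties.
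\end{corollary}

\subsection{The curve of roots}\label{sec:roots}
Let $\cJ$ be the sheaf on $\PP^1$ of $W$-equivariant holomorphic maps from $C$
to $T$. The map $\xi\mapsto\exp(2\pi\sqrt{-1}\,\xi)$ gives an exact sequence
\begin{equation}\label{exp}
0\to\Lambda\to\liec\to\cJ\to0 ,
\end{equation}
so $P$ is the identity component of the group $H^1(\PP^1,\cJ)$ of
$\cJ$-torsors. The {\em curve of roots} is
\[
Y:=(C\times\Delta)/W .
\]
It is a connected covering of $\PP^1$ of degree $|\Delta|$. An unramified point
$y\in C$ identifies $\cJ$ near $\pi(y)$ with the sheaf of $T$-valued functions.
If $t$ is a local coordinate centered at $\pi(y)$ and $\mu\in Q^*$, let
$u(y,\mu)$ be the torsor obtained by regluing the trivial one with $t^\mu$. We
will see that $(y,\alpha)\mapsto u(y,\alpha)$ extends to a morphism $u:Y\to P$.
Put $\Gamma:=u(Y)$.

Welters \cite{We} proved that for a non-hyperelliptic curve of genus at least
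$5$, the translations of the Jacobian that carry $\Sing\Theta$ into $\Theta$
form the difference surface of the curve. In type $E$ the corresponding set is
a curve.

\begin{theorem}\label{t2}
Suppose that $n\geq n_2$, and let $S$ be the union of the components of
$\Sing\Theta$ of codimension $m$. Then
\[
\{a\in P\ |\ S+a\subset\Theta\}=\Gamma ,
\]
and $u:Y\to\Gamma$ is the normalization.
\end{theorem}

\begin{corollary}\label{c2}
Let $\pi$ and $\pi'$ be simple coverings, each of type $E_6$, $E_7$, or $E_8$,
with isomorphic Prym--Tyurin varieties. If $\pi$ has at least $n_2$ branch
points, then the two types agree, and $\pi$ and $\pi'$ are isomorphic as
$W$-coverings up to an automorphism of $\PP^1$.
\end{corollary}

\subsection{Del Pezzo fibrations}
A {\em Lefschetz del Pezzo fibration of degree $d$} is a surjective morphism
$\phi:X\to\PP^1$ with the following properties.
\begin{enumerate}
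\item[(1)] $X$ is a smooth projective threefold of Picard number $2$, and
$-K_X$ is $\phi$-ample.
\item[(2)] The smooth fibers are del Pezzo surfaces of degree $d$.
\item[(3)] Each singular fiber has one singular point, which is an ordinary
double point.
\end{enumerate}
For $d\leq3$ we use the constants of the root system $E_{9-d}$. If there are
$n$ singular fibers, then $h^{1,2}(X)=n/2-9+d$. Our main result is the
following global Torelli theorem.

\begin{theorem}\label{t3}
Let $X\to\PP^1$ and $X'\to\PP^1$ be Lefschetz del Pezzo fibrations of degrees
$d,d'\leq3$, and let $n$ be the number of singular fibers of $X$.

a) $J(X)$ is the Prym--Tyurin variety of a simple covering of type $E_{9-d}$
with $n$ branch points. In particular, Theorem \ref{t1} and Corollary \ref{c1}
apply to $J(X)$ if $n\geq n_1$.

b) If $n\geq n_2$ and $J(X)\cong J(X')$, then there is an isomorphism
$X\cong X'$ that covers an automorphism of $\PP^1$.
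\end{theorem}

For example, a general divisor of bidegree $(k,3)$, $k\geq1$, in
$\PP^1\times\PP^3$ is a Lefschetz del Pezzo fibration with $n=32k$. Thus the
theorem applies for all but finitely many $k$.

\begin{remark}
Some lower bound on $n$ is necessary. The blow up of a cubic threefold $V$
along a general plane cubic $E$ has $n=24$, and its intermediate Jacobian
$J(V)\times E$ does not determine the plane (see \cite{ADFIO}, Section 1). A
general divisor of bidegree $(1,3)$ has $n=32$, and its intermediate Jacobian
is the Jacobian of a curve of genus $10$. We do not expect $n_1$ and $n_2$ to
be close to optimal. We prove nothing about the theta divisor below these
bounds, or about fibrations with worse singular fibers.
\end{remark}

\begin{remark}
Part a) and the Clemens--Griffiths criterion imply that $X$ is irrational for
$n\geq n_1$. Irrationality of most del Pezzo fibrations is already known from
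birational rigidity \cite{Pu} and from degenerations \cite{Ch}. The new
information is about the intermediate Jacobian.
\end{remark}

\section{The theta divisor and principal bundles}

In this section we prove Theorem \ref{t1}. We attach a $G$-bundle on $\PP^1$ to
each point of $P$, and we show that this family is versal outside a subset of
large codimension. The family is a special case of the abelianization of Donagi
and Gaitsgory \cite{DG}. Describing a theta divisor as the locus of non-trivial
bundles is familiar from the theory of integrable hierarchies (see \cite{SW}).
Abelianization was used to compute polarizations in \cite{LP}, and splitting
types were used to study general coverings of type $A$ in \cite{La}. We write
$\Omega\cong\cO(-2)$ for the canonical bundle of $\PP^1$.

\subsection{The family of bundles}\label{sec:family}
Consider a point of $C$ fixed by the reflection $s_\gamma$. Choose a local
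coordinate $z$ there such that $t=z^2$ is a coordinate on $\PP^1$. The section
$z\gamma$ and a basis of $\gamma^\perp$ form a local basis of $\liec$. Hence
the discriminant of the form $(\ ,\ )$ on $\liec$ has divisor $B$, and
\[
\deg\liec=-n/2,\qquad H^0(\liec)=\lieh^W=0,\qquad h^1(\liec)=n/2-r .
\]

Let us check that $\omega$ is principal. Put $\Lambda_0:=(\pi_*Q)^W$. The local
coinvariants $Q/\ZZ\gamma$ and $Q^*/\ZZ\gamma$ are torsion free. By
Poincar\'e--Verdier duality, the pairing between $H^1(\Lambda_0)$ and
$H^1(\Lambda)$ is therefore perfect modulo torsion. The quotient
$\Lambda/\Lambda_0$ is the constant sheaf $Q^*/Q$, so
$H^1(\Lambda_0)\to H^1(\Lambda)$ is surjective with finite kernel. Thus the cup
product on $H^1(\Lambda)$ is unimodular modulo torsion.

The root $\gamma$ is primitive in both $Q$ and $Q^*$, so the centralizer of
$\gamma^\perp$ in $G$ is isomorphic to $GL_2\times(\CC^*)^{r-2}$. In these
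coordinates $s_\gamma$ exchanges the two diagonal entries of $GL_2$. Near the
branch point we get
\begin{equation}\label{local}
\liec=\cO[z]\oplus\cO^{r-2},\qquad \cJ=\cO[z]^*\times(\cO^*)^{r-2}.
\end{equation}
This shows that \eqref{exp} is exact. The action of $\cO[z]$ on itself defines
a local embedding of $\liec$ as a subbundle of $\lieg\otimes\cO$, whose
centralizer in the sheaf of $G$-valued functions is $\cJ$. Away from $B$, a
sheet of $C$ gives an embedding
$\liec\cong\lieh\otimes\cO\subset\lieg\otimes\cO$ with the same property. On
overlaps these embeddings are locally conjugate. The obstruction to gluing them
lies in $H^2(\PP^1,\cJ)$, which vanishes by \eqref{exp}. We obtain a $G$-bundle
$E$ with a subbundle $\liec\subset\ad E$ and an action of $\cJ$. Twisting by
$u(y,\mu)$ changes the topological type of $E$ by the class of $\pm\mu$ in
$\pi_1(G)=Q^*/Q$. Hence we may assume that $E$ is topologically trivial.

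Let $\iota\in H^1(P,\ZZ)\otimes H^1(\Lambda)\subset H^2(P\times\PP^1,\Lambda)$
be the tautological class. Its image in $H^1(P,\cO_P)\otimes H^1(\liec)$ is the
antilinear part of the identity map of $H^1(\liec)$, so it is zero. By the
analogue of \eqref{exp} on $P\times\PP^1$, it is the class of a family of
$\cJ$-torsors. After a translation, and a change of sign if necessary, the
member over $p\in P$ is the torsor $p$. Twisting $E$ gives a $G$-bundle on
$P\times\PP^1$, which is algebraic by GAGA. Denote its members by $E_p$, and
put
\[
\cA_p:=\ad E_p,\qquad \liec_p^\perp:=(\cA_p/\liec)^*\subset\cA_p .
\]
The Kodaira--Spencer map of this family is, up to a constant, the natural map
$H^1(\liec)\to H^1(\cA_p)$. Its transpose is the restriction map
\begin{equation}\label{petri}
H^0(\cA_p\otimes\Omega)\to H^0(\liec^*\otimes\Omega),\qquad s\mapsto s|_\liec .
\end{equation}
We call a family with smooth base {\em versal} where its Kodaira--Spencer map
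is surjective. Thus our family is versal outside the closed set
\[
R:=\{p\in P\ |\ H^0(\liec_p^\perp(-2))\neq0\}.
\]

\subsection{The Abel map}
\begin{lemma}\label{le:abel}
The map $u$ extends to a morphism $Y\to P$. Its image $\Gamma$ contains $0$ and
generates $P$. At a ramification point of $C$ and a root
$\alpha=(\mu_1,\mu_2,b)\in\ZZ^2\oplus\ZZ^{r-2}$, the value of $u$ is the torsor
reglued by the function $(z^{\mu_1+\mu_2},t^b)$, in the notation of
\eqref{local}.
\end{lemma}
\proof
If $y$ has coordinate $z_0\neq0$, then $u(y,\alpha)$ is obtained by regluing
along a fixed circle with the function
\[
\big((z-z_0)^{\mu_1}(z+z_0)^{\mu_2},\ (t-z_0^2)^b\big).
\]
This depends holomorphically on $z_0$, including at $z_0=0$. For
$\alpha=\gamma=(1,-1,0)$ the limit is the trivial torsor. Since $Y$ is
connected, its image lies in $P$. At an unramified point, the derivative of $u$
is a non-zero multiple of the functional on $H^0(\liec^*\otimes\Omega)$ that
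evaluates a section on $\alpha$ at $\pi(y)$. No non-zero section is killed by
all these functionals, so $\Gamma$ generates $P$.
\qed

\subsection{Splitting types of twists}
By a {\em $\cJ$-module} we mean a vector bundle $\cV$ on $\PP^1$ with an
$\cO$-linear action of $\liec$ that exponentiates to an action of $\cJ$, and
whose weights outside $B$ belong to $\Delta\cup\{0\}$. Let $\cV_p$ be its twist
by $p\in P$. Write $\cV_p=\bigoplus\cO(a_i)$, and let
\[
F^j:=\bigoplus_{a_i\geq j}\cO(a_i)
\]
be the Harder--Narasimhan filtration. Over the function field $\KK$ of $C$ we
have $\liec_\KK=\lieh\otimes\KK$, and $(\cV_p)_\KK$ is a direct sum of weight
spaces. Let $\pr_\alpha$ be the projection onto the weight space of
$\alpha\in\Delta$. The Galois group $W$ preserves each $F^j_\KK$ and permutes
these weight spaces transitively. Part a) of the next lemma is in the spirit of
the Grauert--M\"ulich theorem \cite{GM}.

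\begin{lemma}\label{le:twist}
Let $\cV$ be a $\cJ$-module.

a) For general $p\in P$ we have $\liec\cdot F^j\subset F^{j-1}$ and
$\pr_\alpha F^j_\KK\subset F^{j-4}_\KK$ for all $j$ and $\alpha$.

b) Let $Z\subset P$ be an irreducible closed subvariety of codimension $c$. If
$H^0(\cV_p(e))\neq0$ for general $p\in Z$, then $H^0(\cV_q(e+2c))\neq0$ for all
$q\in P$.
\end{lemma}
\proof
a) The splitting type is constant near a general point $p$. Hence every
$s\in H^0(\cV_p(-j))$ extends to the nearby twists, and its cup product with
every class in $H^1(\liec)$ is zero in $H^1(\cV_p(-j))$. By Serre duality, for
every $s^*\in H^0(\cV_p^*(j-2))$ the section $\xi\mapsto s^*(\xi\cdot s)$ of
$\liec^*\otimes\Omega$ is zero. The sections $s$ generate $F^j$, and the
sections $s^*$ generate the annihilator of $F^{j-1}$. This proves the first
inclusion.

The element $\alpha\in\lieh$ acts by $2$ on the weight space of $\alpha$, and
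by one of $-2,-1,0,1$ on every other weight space. Therefore
\[
\pr_\alpha=\tfrac1{24}(\alpha+2)(\alpha+1)\alpha(\alpha-1),
\]
and the second inclusion follows from the first.

b) Let $y$ be unramified and $x=\pi(y)$. Twisting by $u(y,\alpha)$ modifies the
weight subbundle of weight $\alpha'$ at $x$ by $t^{\pm(\alpha,\alpha')}$.
Therefore $\cV_p(-2x)\subset\cV_{p+u(y,\alpha)}$. By semicontinuity
$H^0(\cV_q(e+2))\neq0$ for all $q\in Z+\Gamma$. By Lemma \ref{le:abel}, the
irreducible variety $Z+\Gamma$ contains $Z$, and it is strictly larger unless
$Z=P$. Repeating the argument $c$ times proves the claim.
\qed

\smallskip

Let us introduce the number
\[
\kappa:=\frac{n}{2|\Delta|}-4 .
\]

\begin{lemma}\label{le:vanish}
Let $Z\subset P$ be an irreducible closed subvariety of codimension $c\geq0$.
For general $p\in Z$ we have
\[
H^0(\liec_p^\perp(e))=0\quad\mbox{for all integers } e\leq\kappa-2c .
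\]
In particular, if $n\geq n_1$, then every component of $R$ has codimension
greater than $m$.
\end{lemma}
\proof
By Lemma \ref{le:twist}, b) it is enough to treat $Z=P$. The $\cJ$-module
$\liec_p^\perp$ has rank $|\Delta|$ and degree $-n/2$, and each root occurs
once among its weights. Let $a$ be the largest degree of a summand. Since
$F^a\neq0$, Lemma \ref{le:twist}, a) shows that $F^{a-4}_\KK$ contains a weight
space. By Galois invariance it contains all of them. Thus the degrees of the
summands lie between $a-4$ and $a$, and at least one equals $a$. Their average
$-n/(2|\Delta|)$ is therefore greater than $a-4$, that is, $a<-\kappa$. This is
the required vanishing.

A component of $R$ of codimension $c$ must satisfy $\kappa-2c<-2$. The
inequality $n\geq n_1$ means that $\kappa\geq2m-2$, so $c>m$.
\qed

\subsection{Bundles on the projective line}
Fix a system of simple roots. We write $\lambda\geq\mu$ if $\lambda-\mu$ is a
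sum of positive roots. Let $\theta$ be the highest root. There is one simple
root $\beta$ not orthogonal to $\theta$, and $(\theta,\beta)=1$. The other
simple roots generate the system $\Delta_0=\Delta\cap\theta^\perp$, which is
irreducible of type $A_5$, $D_6$, or $E_7$. Its Weyl group is transitive both
on $\Delta_0$ and on the set of roots $\alpha$ with $(\theta,\alpha)=1$. Let
$\theta_0$ be the highest root of $\Delta_0$. Then $(\theta_0,\beta)=-1$, so
\[
\nu:=\theta+\theta_0
\]
is a dominant vector of square $4$. Put
$\Delta_2:=\{\alpha\in\Delta\ |\ (\nu,\alpha)=2\}$. No root has a larger
product with $\nu$.

\begin{lemma}\label{le:roots}
a) The set $\Delta_2$ has $m$ elements. It is stable under
$\alpha\mapsto\nu-\alpha$, it is a single orbit of the stabilizer of $\nu$ in
$W$, and all its elements are $\geq\theta_0$.

b) Every dominant $\lambda\in Q$ other than $0$ and $\theta$ satisfies
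$\lambda\geq\nu$.
\end{lemma}
\proof
a) If $\alpha\in\Delta_2$, then $\nu-\alpha$ is a root orthogonal to $\alpha$.
Since $\nu-\alpha\leq\theta$, we get $\alpha\geq\theta_0$. The vectors of square
$4$ in $Q$ form one $W$-orbit, with $270$, $756$, or $2160$ elements. Counting
ordered pairs of orthogonal roots, we find that $|\Delta_2|$ equals
\[
\frac{72\cdot30}{270}=8,\qquad\frac{126\cdot60}{756}=10,\qquad
\frac{240\cdot126}{2160}=14 .
\]
If $\alpha'\in\Delta_2$ differs from $\alpha$ and $\nu-\alpha$, then
$(\alpha,\alpha')+(\nu-\alpha,\alpha')=2$ forces $(\alpha,\alpha')=1$. The
reflection in $\alpha-\alpha'$ then fixes $\nu$ and exchanges $\alpha$ and
$\alpha'$. This gives transitivity, because $m>2$.

b) Every non-zero dominant element of $Q$ is $\geq\theta$. By a theorem of
Stembridge \cite{St}, adjacent dominant weights in the order $\geq$ differ by a
positive root. Hence $\lambda\geq\theta+\alpha$ for some positive root $\alpha$
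such that $\theta+\alpha$ is dominant. This $\alpha$ is dominant for
$\Delta_0$, so it is $\theta_0$, $\theta-\beta$, or $\theta$. In each case
$\alpha\geq\theta_0$.
\qed

\smallskip

We need the following facts, due to Grothendieck and Ramanathan (see
\cite{Ra}). A topologically trivial $G$-bundle on $\PP^1$ is induced from
$\cO(1)$ by a unique dominant $\lambda\in Q$, called its {\em type}. This
bundle $E^\lambda$ satisfies
\[
\ad E^\lambda=(\lieh\otimes\cO)\oplus
\bigoplus_{\alpha\in\Delta}\lieg_\alpha\otimes\cO\big((\lambda,\alpha)\big).
\]
In a versal family the locus of type $\lambda$ is smooth of codimension
$h^1(\ad E^\lambda)$, its tangent space is the kernel of the Kodaira--Spencer
map, and its closure is the locus of types $\geq\lambda$. For
$\lambda=0,\theta,\nu$ the codimension is $0,1,m$, respectively.

A bundle is non-trivial if and only if $\ad E^\lambda(-1)$ has non-zero
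cohomology. Hence in any family the non-trivial bundles form the zero set of
the canonical section $\sigma$ of the inverse determinant of this cohomology.

\begin{lemma}\label{le:local}
In a versal family, the divisor of $\sigma$ is $2h$ times a reduced divisor.
The latter is smooth at the points of type $\theta$. Near a point of type $\nu$
it is defined by a non-degenerate quadratic form in $m$ of the local
coordinates.
\end{lemma}
\proof
Represent the classes in $U_\lambda:=H^1(\ad E^\lambda)$ by the standard
\v Cech cocycles. These are Laurent polynomials with values in the spaces
$\lieg_{-\alpha}$, $(\lambda,\alpha)\geq2$. Regluing $E^\lambda$ by their
exponentials gives a family over $U_\lambda$ that is versal at $0$ and
equivariant for the centralizer of $\lambda$ in $G$. Near a point of type
$\lambda$, every family is pulled back from this one, and a versal family is
pulled back along a submersion.

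On $U_\lambda$ the section $\sigma$ is a non-zero semi-invariant polynomial.
Its weight is read off from the determinant line at the origin. If the
coordinates dual to $\lieg_{-\alpha}$ are given weight $\alpha$, then $\sigma$
has weight
\[
2\sum_{\alpha>0}(\lambda,\alpha)\alpha=2h\lambda .
\]
For $\lambda=\theta$ there is one coordinate $w_\theta$, so $\sigma$ is a
multiple of $w_\theta^{2h}$. All other non-zero types occur in codimension
$\geq m$. This proves the first two claims.

It follows that on $U_\nu$ we have $\sigma=\tau^{2h}$, where $\tau$ is a
reduced semi-invariant polynomial of weight $\nu$ in the coordinates
$w_\alpha$, $\alpha\in\Delta_2$. Pairing the weights with $\nu$ shows that
$\tau$ is a combination of the monomials $w_\alpha w_{\nu-\alpha}$. By the
transitivity in Lemma \ref{le:roots}, a), all of them occur.
\qed

\subsection{Proof of Theorem \ref{t1}}
By Lemma \ref{le:vanish} the family $E_p$ is versal outside a subset of
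codimension greater than $m$. In particular, a general $E_p$ is trivial, and
the divisor of $\sigma$ on $P$ is $2h$ times the reduced divisor
\begin{equation}\label{theta}
\Theta:=\{p\in P\ |\ E_p\mbox{ is not trivial}\}.
\end{equation}
We must justify this notation by computing the class of $\Theta$.

Let $\cA$ be the adjoint bundle on $P\times\PP^1$. The bundle $\pi^*\ad E$ has
a $\cJ$-stable complete flag, and $\cJ$ acts on its quotients through the roots
and the trivial character. Hence the pull-back of $\cA$ to $P\times C$ has
Chern roots $(\alpha,\iota)+\epsilon_\alpha$, where $\alpha$ runs over the
weights of $\lieg$ with multiplicities, and the classes
$\epsilon_\alpha\in H^2(C)$ add up to zero. Since $(\alpha,\iota)$ lies in
$H^1(P)\otimes H^1(C)$, we get
\[
\ch(\cA)=D+\frac12\sum_{\alpha\in\Delta}(\alpha,\iota)^2=D+h\,(\iota,\iota).
\]
Expanding $\iota$ in a symplectic basis gives $(\iota,\iota)=\mp2\omega\eta$,
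where $\eta$ is the class of a point of $\PP^1$. By
Grothendieck--Riemann--Roch, the derived direct image of $\cA(j)$ on $P$ has
Chern character
\begin{equation}\label{grr}
D(j+1)-2h\,\omega .
\end{equation}
The sign is fixed by the effectivity of the divisor of $\sigma$. Taking $j=-1$
we get $[\Theta]=\omega$, so \eqref{theta} is a theta divisor.

Let $S\subset P$ be the closed set where the type of $E_p$ is $\geq\nu$.
Suppose that $S$ is empty. By Lemma \ref{le:roots}, b) only the types $0$ and
$\theta$ occur, so $H^1(\cA_p(1))=0$ for all $p$. The direct image of $\cA(1)$
is then a vector bundle of rank $2D$, and by \eqref{grr} its total Chern class
is $e^{-2h\omega}$. This is impossible, because $\dim P>2D$. Hence
$S\neq\emptyset$.

Locally $S$ is the preimage of a subvariety of pure codimension $m$ in some
$U_\lambda$, so each component of $S$ has codimension at most $m$. Such a
component is not contained in $R$. Therefore it has codimension exactly $m$,
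and its general point has type $\nu$. Lemma \ref{le:local} gives the tangent
cone at this point, and it also gives
\[
S\subset\Sing\Theta\subset S\cup R .
\]
Since $R$ has codimension greater than $m$, the set $S$ is the union of the
components of $\Sing\Theta$ of maximal dimension.
\qed

\section{Translations of the singular locus}

Here we prove Theorem \ref{t2} and Corollary \ref{c2}. We keep the descriptions
of $\Theta$ and $S$ just obtained. Put $\delta:=(2m+2)D$. The hypothesis
$n\geq n_2$ means that
\[
\kappa\geq2\delta .
\]
In Sections \ref{sec:mero} and \ref{sec:poles} we fix a component $Z$ of $S$
and a point $a\in P$ such that $Z+a\subset\Theta$. We first show that the
torsor $a$ has a meromorphic section with few poles, and then we determine
these poles.

\subsection{A meromorphic section}\label{sec:mero}
\begin{lemma}\label{le:pair}
For general $p\in Z$ there are non-zero sections $s\in H^0(\cA_p\otimes\Omega)$
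and $s'\in H^0(\cA_{p+a}\otimes\Omega)$ such that $s|_\liec=s'|_\liec$.
\end{lemma}
\proof
For general $p\in Z$, neither $p$ nor $p+a$ lies in $R$, and the type is
constant along $Z+a$ near $p+a$. Since $E_{p+a}$ is not trivial, there is a
section $s'\neq0$. The covector $s'|_\liec$ is non-zero and conormal to the
locus of constant type through $p+a$. Hence it annihilates $T_pZ$. But the
conormal space of $Z$ at $p$ is the image of \eqref{petri}.
\qed

\smallskip

Since $\cJ$ is commutative, a meromorphic section $\psi$ of the torsor $a$
defines a rational isomorphism $\psi_p:\cA_p\dashrightarrow\cA_{p+a}$ for every
$p$. It is an isometry, and it is the identity on $\liec$. A local section of
the torsor $p$ identifies $\psi_p$ with $\psi_0$. Therefore the polar divisor
of the matrix $\psi_p$ is independent of $p$. We call it the polar divisor of
$\psi$. The inverse $\psi_p^{-1}$ is the transpose of $\psi_p$, so it has the
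same poles.

\begin{lemma}\label{le:mero}
The torsor $a$ has a meromorphic section $\psi$ whose polar divisor has degree
at most $\delta$.
\end{lemma}
\proof
Consider the twists
\[
\cV_p:=\{(v,v')\in\cA_p\oplus\cA_{p+a}\ |\ v|_\liec=v'|_\liec\}
\]
of the $\cJ$-module $\cV_0$. They have rank $2D-r$ and degree $-n/2$. Over
$\KK$ the zero weight space is the diagonal copy of $\liec$, and the weight
space $V_\alpha$ of each root has dimension $2$. By Lemmas \ref{le:pair} and
\ref{le:twist}, b) we have $H^0(\cV_q(2m-2))\neq0$ for all $q\in P$.

Fix a general $q\in P$. The bundles $\cA_q$ and $\cA_{q+a}$ are trivial, and
\begin{equation}\label{vanish}
H^0(\liec_q^\perp(e))=0,\qquad H^0(\liec(e))=0\qquad\mbox{for }e\leq2\delta .
\end{equation}
The first equality is Lemma \ref{le:vanish}. The second follows from the first,
because the bracket of a non-zero section of $\liec(e)$ with a suitable
constant section of $\cA_q$ is a non-zero section of $\liec_q^\perp(e)$.
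Consider the following terms of the Harder--Narasimhan filtration of $\cV_q$:
\[
0\neq F^{2-2m}\ \subset\ F:=F^{-2m-2}\ \subset\ F':=F^{-2m-6}.
\]
We will show that $F$ is the graph of the required isomorphism.

{\em Step 1: $F_\KK$ is a sum of weight spaces.}
By \eqref{vanish}, $F^{2-2m}$ is not contained in $\liec$. Lemma
\ref{le:twist}, a) and Galois invariance give $F_\KK\cap V_\alpha\neq0$ for all
$\alpha$. Suppose that $F'_\KK$ contains one $V_\alpha$, and hence all of them.
Then $\cV_q/F'$ is a quotient of
$\cV_q/(\liec_q^\perp\oplus\liec_{q+a}^\perp)=\liec^*$. The summands of
$\liec^*$ have positive degrees and those of $\cV_q/F'$ have negative degrees,
so $F'=\cV_q$. This gives $n/2\leq2D(2m+6)$, contrary to $n\geq n_2$.

Thus $F_\alpha:=F_\KK\cap V_\alpha=F'_\KK\cap V_\alpha$ is a line. Applying
Lemma \ref{le:twist}, a) again we get $\pr_\alpha F_\KK\subset F_\alpha$.
Therefore
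\[
F_\KK=(F_\KK\cap\liec_\KK)\oplus\bigoplus_{\alpha\in\Delta}F_\alpha .
\]
In particular, $F$ has rank at most $D$, so $\deg F\geq-\delta$.

{\em Step 2: $F$ is a graph.}
If the projection $F\to\cA_q$ is not injective, then it kills every $F_\alpha$,
and its kernel is $0\oplus\liec^\perp_{q+a}$. This kernel has degree $-n/2$. On
the other hand, the image is a subsheaf of a trivial bundle, so the kernel has
degree at least $\deg F\geq-\delta$. This is a contradiction. In the same way
$F\to\cA_{q+a}$ is injective.

Over $\KK$ the image of $F$ in $\cA_q$ contains all root spaces. Its orthogonal
complement is therefore a subbundle of $\liec$, and it has degree at least
$\deg F\geq-\delta$. By \eqref{vanish} it is zero. Hence $F$ has rank $D$ and
is the graph of a rational isomorphism
$\psi_q:\cA_q\dashrightarrow\cA_{q+a}$. This map is the identity on $\liec$ and
commutes with the action of $\liec$. The determinant of $F\to\cA_q$ has at most
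$\delta$ zeros, so $f\psi_q$ is regular for some non-zero
$f\in H^0(\cO(\delta))$.

{\em Step 3: $\psi_q$ preserves the bracket.}
Let $v$ and $v'$ be constant sections of $\cA_q$ and $\cA_{q+a}$. The linear
form
\[
w\mapsto f^2\,\big(\psi_q[w,v]-[\psi_qw,\psi_qv],\,v'\big)
\]
on $\cA_q$ is regular with values in $\cO(2\delta)$, and it vanishes on
$\liec$. It is a section of $\liec_q^\perp(2\delta)$, so it is zero by
\eqref{vanish}. Thus $\psi_q$ is an isomorphism of Lie algebras. It preserves
the Killing form, so it is invertible wherever it is regular.

A local section of the torsor $a$ turns $\psi_q$ into a meromorphic
automorphism of $\cA_q$ that fixes $\liec$ pointwise. An automorphism of
$\lieg$ that fixes $\lieh$ pointwise belongs to $T$. Hence our automorphism
takes values in $G$ outside $B$, and by continuity also at the points of $B$
where it is regular. It is therefore a meromorphic section of $\cJ$. This means
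that $\psi_q$ comes from a meromorphic section of $a$.
\qed

\subsection{The poles}\label{sec:poles}
Let $x$ be a pole of $\psi$, possibly in $B$, and let $t$ be a local coordinate
centered at $x$. By the Cartan decomposition, there are trivializations of $E$
and $E_a$ near $x$ in which $\psi_0=\Ad(t^{\mu_x})$, where $\mu_x\in Q^*$ is
non-zero and antidominant. We fix such trivializations.

\begin{lemma}\label{le:poles}
The section $\psi$ has at most one pole. If $x$ is a pole, then
$\mu_x=-\theta$.
\end{lemma}
\proof
Let $p\in Z$ be general, and let $s,s'$ be as in Lemma \ref{le:pair}. The
rational section $s-\psi_p^{-1}s'$ is orthogonal to $\liec$, so it gives a
section of $\liec_p^\perp(\delta-2)$. Since $\delta-2\leq\kappa-2m$, it is zero
by Lemma \ref{le:vanish}. Thus
\begin{equation}\label{regular}
\psi_ps\mbox{ is regular for some non-zero }s\in H^0(\cA_p\otimes\Omega).
\end{equation}
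We will turn this into a condition on $\lieg$.

Let $\dd$ be an effective divisor of degree $2$ supported at poles of $\psi$.
Let $\liek\subset\lieg\otimes\cO_\dd$ consist of the restrictions to $\dd$ of
those regular germs $v$ for which $\Ad(t^{\mu_x})v$ is regular at each
$x\in\dd$. Put $\lieg_2:=\bigoplus_{\alpha\in\Delta_2}\lieg_\alpha$. We claim
that
\begin{equation}\label{allg}
\Ad(g)\lieg_2\cap\liek\neq0\qquad\mbox{for every }g\in G(\cO_\dd).
\end{equation}

A trivialization of the torsor $p$ over $\dd$, together with the fixed
trivialization of $E$, trivializes $E_p$ over $\dd$. Letting $p\in P$ and this
trivialization vary, we get a family of $G$-bundles trivialized over $\dd$. Its
Kodaira--Spencer map is $H^1(\liec(-\dd))\to H^1(\cA_p(-\dd))$. The cokernel is
dual to $H^0(\liec_p^\perp)$, which is zero for general $p\in Z$ by Lemma
\ref{le:vanish}. Therefore the family contains all small deformations of its
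member at such a point. In particular, it contains the bundle $E^\nu$ with
every trivialization from a non-empty analytic open subset of $G(\cO_\dd)$. The
corresponding points of $P$ have type $\nu$ and are close to $p$. Hence they
lie in $Z$ and satisfy \eqref{regular}.

Now $H^0(\ad E^\nu\otimes\Omega)=\lieg_2$, and in a standard local
trivialization of $E^\nu$ these sections are constant up to a common invertible
factor. So \eqref{allg} holds on this open subset. The condition is Zariski
closed and $G(\cO_\dd)$ is irreducible, which proves the claim.

Take $\dd=2x$ and $g=1$. By \eqref{allg} there is a root $\alpha\in\Delta_2$
with $(\mu_x,\alpha)\geq0$. Since $\alpha\geq\theta_0$ and $\mu_x$ is
antidominant, we get $(\mu_x,\theta_0)=0$. All simple roots other than $\beta$
occur in $\theta_0$, so $\mu_x=-k\theta$ for an integer $k\geq1$. A root
$\alpha\geq\theta_0$ with $(\theta,\alpha)\leq0$ must equal $\theta_0$.
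Consequently, if $v\in\lieg_2$, $\Ad(g)v\in\liek$, and $g(x)=1$, then
$v\in\lieg_{\theta_0}$.

Note that $\theta_0+\beta=s_\beta\theta_0$ is a root and that
$(\theta,\theta_0+\beta)=1$. Suppose that $k\geq2$, and keep $\dd=2x$. Then the
elements of $\liek$ have no component in $\lieg_{\theta_0+\beta}$. Take
$g=\exp(te_\beta)$ with $0\neq e_\beta\in\lieg_\beta$. For
$0\neq v\in\lieg_{\theta_0}$ the element $\Ad(g)v=v+t[e_\beta,v]$ does have
such a component. This contradicts \eqref{allg}, so $k=1$.

Finally, suppose that $x\neq x'$ are two poles. Take $\dd=x+x'$, let $g(x)=1$,
and let $g(x')$ be a representative of $s_\beta$. The condition at $x$ gives
$v\in\lieg_{\theta_0}$. Then $\Ad(g(x'))v$ lies in $\lieg_{\theta_0+\beta}$,
and the condition at $x'$ forces $v=0$. This again contradicts \eqref{allg}.
\qed

\subsection{Proof of Theorem \ref{t2}}
Suppose that $S+a\subset\Theta$, and take $\psi$ from Lemma \ref{le:mero}. If
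$\psi$ has no poles, then $a=0\in\Gamma$. Otherwise, by Lemma \ref{le:poles},
the torsor $a$ is obtained by regluing the trivial one at a single point $x$.
The gluing function is a meromorphic section of $\cJ$ that lies in the double
coset of $t^\theta$. If $x\notin B$, then this function is $t^\alpha$ times a
unit for some root $\alpha$, so $a\in\Gamma$. If $x\in B$, then by
\eqref{local} it is $(z^j,t^b)$ times a unit. The elementary divisors of
multiplication by $z^j$ on $\cO[z]$ are $t^{\lceil j/2\rceil}$ and
$t^{\lfloor j/2\rfloor}$. Hence $(\lceil j/2\rceil,\lfloor j/2\rfloor,b)$ is a
root, and $a\in\Gamma$ by Lemma \ref{le:abel}.

Conversely, let $a=u(y,\alpha)$ with $x=\pi(y)\notin B$, and suppose that
$p+a\notin\Theta$. Then $\cA_p$ is a modification at $x$ of the trivial bundle
$\cA_{p+a}$. Its sections have poles of order at most $2$, and only one root
space allows a pole of order $2$. Therefore a section of $\cA_p(-2x)$ is a
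constant section of $\cA_{p+a}$ whose value at $x$ lies in this root space.
Thus $h^1(\cA_p)=h^0(\cA_p(-2))\leq1$, and $p\notin S$. This proves that
$S+a\subset\Theta$ for general $a\in\Gamma$, and hence for all $a\in\Gamma$.

It remains to see that $u$ is injective over $\PP^1\setminus B$. If two
distinct points have the same image, then $\cJ$ has a meromorphic section
$\psi\neq1$ whose polar divisor has degree at most $4$. For general $q$, the
rows of the matrix $\psi_q-1$ on the trivial bundle $\cA_q$ are linear forms
that vanish on $\liec$. They give sections of $\liec_q^\perp(4)$, so they are
zero by Lemma \ref{le:vanish}. This is a contradiction.
\qed

\subsection{Proof of Corollary \ref{c2}}
Comparing dimensions we get $n'\geq n-4$, so Theorem \ref{t1} applies to both
coverings. It gives $m=m'$. Hence the types agree and $n=n'$. A principal
polarization determines its theta divisor up to translation, so Theorem
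\ref{t2} gives $Y\cong Y'$. We obtain two maps $x,x':Y\to\PP^1$ of degree
$|\Delta|$.

Let $Y_0$ be the normalization of the image of
$(x,x'):Y\to\PP^1\times\PP^1$. Its genus is at most $(|\Delta|-1)^2$. Suppose
that $x:Y_0\to\PP^1$ has degree $e\geq2$. Its general fiber is a transitive
$W$-set. The reflections are conjugate and generate $W$, so each of them acts
non-trivially on this set. Thus $Y_0$ is ramified over every point of $B$, and
the Riemann--Hurwitz formula gives
\[
n\leq2(|\Delta|-1)^2-2+2e<2|\Delta|^2<n_2 .
\]
This is a contradiction. Hence $x'$ is a rational function of $x$. The degrees
are equal, so after an automorphism of $\PP^1$ we have $x=x'$.

The curves $C$ and $C'$ are Galois closures of $x$, so they are isomorphic over
$\PP^1$. An isomorphism induces an automorphism of $W$ that preserves the local
monodromies, that is, the reflections. It sends the simple reflections to
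reflections with the same Coxeter matrix. Since the Dynkin diagram is a tree,
we can choose the signs of the corresponding roots so that they have the same
Gram matrix as the simple roots. Hence the automorphism is induced by an
isometry of $Q$. In type $E$ every isometry lies in $\pm W$, so the
automorphism is inner. Composing with a deck transformation, we get a
$W$-equivariant isomorphism $C\cong C'$.
\qed

\section{Del Pezzo fibrations}

We now deduce Theorem \ref{t3}. Let $\phi:X\to\PP^1$ be a Lefschetz del Pezzo
fibration of degree $d\leq3$. Put $r=9-d$, and let $B$ be the set of critical
values. For the standard facts on del Pezzo surfaces and their degenerations we
refer to \cite{Do}, Chapter 8.

\subsection{Markings and cross ratios}
Let $L=\ZZ^{1,r}$, with the standard basis $e_0,\dots,e_r$, and put
$k_L:=-3e_0+e_1+\dots+e_r$. We identify $Q$ with $k_L^\perp$, with the sign of
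the form reversed. Then $W$ is the group of isometries of $L$ that fix $k_L$. A
{\em marking} of a smooth fiber $X_x$ is an isometry $L\to H^2(X_x,\ZZ)$ that
sends $k_L$ to the canonical class. It presents $X_x$ as the blow up of $\PP^2$
at ordered points $p_1,\dots,p_r$ in general position. The markings form a
$W$-covering of $\PP^1\setminus B$. Let $\pi:C\to\PP^1$ be its smooth
completion. By the Picard--Lefschetz formula the local monodromies are
reflections. We do not know yet that $C$ is connected.

Let $y\in C$ be fixed by $s_\gamma$, with local coordinate $z$. Over a disc
around $y$, the threefold $X\times_{\PP^1}C$ has one ordinary double point.
Each of its two small resolutions is a smooth family over the disc. The central
fiber is the minimal resolution of $X_{\pi(y)}$ and contains exactly one
$(-2)$-curve. This curve has class $\gamma$ in one resolution and $-\gamma$ in
the other.

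Choose distinct indices $i,j,k,l,s\in\{1,\dots,r\}$ and put $\Phi:=e_0-e_s$.
Let $w$ be a coordinate on the pencil of lines through $p_s$, and let $w_b$
correspond to the line through $p_b$. The cross ratio
\[
\chi:=\frac{(w_i-w_j)(w_k-w_l)}{(w_i-w_k)(w_j-w_l)}
\]
is an invertible function on $C\setminus\pi^{-1}(B)$. Put
\begin{align*}
A&:=\{e_i-e_j,\ \Phi-e_i-e_j,\ e_k-e_l,\ \Phi-e_k-e_l\},\\
A'&:=\{e_i-e_k,\ \Phi-e_i-e_k,\ e_j-e_l,\ \Phi-e_j-e_l\}.
\end{align*}
Each of these sets consists of four mutually orthogonal roots, and every root
of $A$ has product $\pm1$ with every root of $A'$. The functions $\chi$ are the
$D_4$ cross ratios of Naruki and Sekiguchi (see \cite{Na,HKT}), and the next
lemma is a form of the known description of their divisors. We give a proof
that covers all three degrees.

\begin{lemma}\label{le:cross}
At a point of $C$ fixed by $s_\gamma$, the order of $\chi$ is $1$ if
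$\gamma\in\pm A$, it is $-1$ if $\gamma\in\pm A'$, and it is $0$ otherwise.
\end{lemma}
\proof
Choose a small resolution in which $\Phi$ has non-negative degree on the
$(-2)$-curve. Then $\Phi$ is nef on the central fiber, and it defines a family
of conic bundles over the disc. For $z\neq0$ the singular conics lie over the
$r-1$ points $w_b(z)$, and their components have classes $e_b$ and $\Phi-e_b$.

If $\Phi\cdot\gamma\neq0$, then no conic of the central fiber contains the
$(-2)$-curve. Hence the points $w_b(0)$ are distinct. If $\Phi\cdot\gamma=0$,
then $\gamma$ is $\pm(e_b-e_c)$ or $\pm(\Phi-e_b-e_c)$ for some $b,c$. In this
case one conic is a chain of three curves with self-intersections $-1,-2,-1$,
and $w_b,w_c$ are the only points that collide. After contracting the
$(-2)$-curve, the family has a local equation
\[
v_1v_2=(w-w_b(z))(w-w_c(z)).
\]
This is an ordinary double point, so $w_b-w_c$ has a simple zero at $z=0$.
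\qed

\subsection{The monodromy and the intermediate Jacobian}
\begin{lemma}\label{le:connected}
The curve $C$ is connected, so $\pi$ is a simple $W$-covering.
\end{lemma}
\proof
Let $C_0$ be a component and $W_0\subset W$ its stabilizer. Let $N(\gamma)$ be
the number of points of $C_0$ fixed by $s_\gamma$. The group $W_0$ is generated
by the reflections with $N(\gamma)>0$. It has no non-zero invariants in $Q$, by
the invariant cycle theorem and the equality $b_2(X)=2$.

The divisors of $\chi$ and of its $W$-translates have degree zero on $C_0$. By
Lemma \ref{le:cross}, the sums of $N$ over $gA$ and over $gA'$ are equal for
every $g\in W$. Fix $\gamma$, and average these relations over all $g$ such
that $\gamma\in\pm gA$. The stabilizer of $\gamma$ is transitive on the roots
orthogonal to $\gamma$ and on the roots that have product $1$ with $\gamma$.
Therefore
\[
N(\gamma)+\frac{3}{\ell_0}\,N_0(\gamma)=\frac{4}{\ell_1}\,N_1(\gamma).
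\]
Here $\ell_i$ is the number of positive roots $\alpha$ with
$|(\alpha,\gamma)|=i$, and $N_i(\gamma)$ is the sum of $N$ over these roots. We
also have
\[
N(\gamma)+N_0(\gamma)+N_1(\gamma)=\sum_{\alpha>0}N(\alpha),\qquad
4N(\gamma)+N_1(\gamma)=\sum_{\alpha>0}N(\alpha)(\alpha,\gamma)^2 .
\]
Eliminating $N_0$ and $N_1$ we get
\[
\Big(1+\frac9{\ell_0}+\frac{16}{\ell_1}\Big)N(\gamma)=
\sum_{\alpha>0}N(\alpha)\Big(\Big(\frac3{\ell_0}+\frac4{\ell_1}\Big)
(\alpha,\gamma)^2-\frac{3}{2\ell_0}(\gamma,\gamma)\Big).
\]
Hence $N$ is the restriction to $\Delta$ of a $W_0$-invariant quadratic form on
$Q\otimes\mathbb{R}$. Under the reflection group $W_0$, this space is a direct
sum of pairwise non-isomorphic irreducible representations, and each of them
contains a root with $N>0$. So the form is positive definite. Thus
$N(\gamma)>0$ for all $\gamma$, and $W_0=W$.
\qed

\smallskip

The next lemma is Kanev's description of the intermediate Jacobian \cite{K2},
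written in our notation.

\begin{lemma}\label{le:jacobian}
$J(X)$ is isomorphic to the Prym--Tyurin variety of $\pi$.
\end{lemma}
\proof
Up to homotopy, a singular fiber is obtained from a smooth one by attaching a
$3$-cell along a primitive class $\gamma\in L$. Hence
$R^1\phi_*\ZZ=R^3\phi_*\ZZ=0$ and $R^2\phi_*\ZZ=(\pi_*L)^W$. The Leray spectral
sequence gives $H^3(X,\ZZ)=H^1(\PP^1,R^2\phi_*\ZZ)$. The orthogonal projection
$L\to Q^*$ yields an exact sequence
\[
0\to\ZZ\,k_L\to R^2\phi_*\ZZ\to\Lambda\to0,
\]
which splits rationally. Since $H^1(\PP^1,\ZZ)=0$ and $H^2(\PP^1,\ZZ)$ is
torsion free, we get $H^3(X,\ZZ)\cong H^1(\PP^1,\Lambda)$. The Leray spectral
sequence is compatible with cup products and with Hodge structures (see
\cite{Zu}, Section 15). So this is an isomorphism of polarized Hodge
structures, up to a Tate twist.
\qed

\subsection{Proof of Theorem \ref{t3}}
Part a) is the combination of Lemmas \ref{le:connected} and \ref{le:jacobian}.
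For part b), Corollary \ref{c2} shows that $d=d'$ and that, after an
automorphism of $\PP^1$, the two fibrations have the same $W$-covering $C$. It
remains to recover the fibration from $C$.

Let $\chi$ and $\chi'$ be the cross ratios of $X$ and $X'$ with the same
indices. By Lemma \ref{le:cross} they have the same divisor, and this divisor
is non-zero. Hence $\chi'=c_1\chi$ for a constant $c_1$. The function $1-\chi$
is the cross ratio with $j$ and $l$ exchanged, so also $1-\chi'=c_2(1-\chi)$.
Since $\chi$ is not constant, $c_1=c_2=1$.

The cross ratios determine $p_1,\dots,p_r$ up to $PGL_3$. Indeed, once
$p_1,\dots,p_4$ are fixed, they determine the lines $p_1p_j$ and $p_2p_j$ for
every $j\geq5$. Thus the marked fibers of $X$ and $X'$ over each unramified
point of $C$ are isomorphic. The isomorphism is unique, so it depends
holomorphically on the point and is compatible with the action of $W$. It
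descends to an isomorphism between $X$ and $X'$ over $\PP^1\setminus B$.

Let $x\in B$. Choose a point of $C$ over $x$ that is fixed by $s_\gamma$, where
$\gamma=e_0-e_1-e_2-e_3$. For both fibrations take the small resolution in
which $\gamma$ is effective. Since $e_i\cdot\gamma\geq0$ for $i\geq1$, the
classes $e_1,\dots,e_r$ are represented by disjoint $(-1)$-curves on the
central fiber as well. Each resolution is therefore the blow up of the product
of $\PP^2$ and the disc along disjoint sections $p_i(z)$. The only collinear
triple at $z=0$ is $p_1,p_2,p_3$, so we can normalize $p_3,p_4,p_5,p_6$ to be
the standard projective frame. Then the sections for $X$ and $X'$ agree for
$z\neq0$, and hence for all $z$.

Thus our isomorphism extends to the two resolutions. It induces an isomorphism
of their relative anticanonical models, which are $X\times_{\PP^1}C$ and
$X'\times_{\PP^1}C$ over the disc. By continuity it commutes with
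$z\mapsto-z$, so it descends to an isomorphism between $X$ and $X'$ over a
neighborhood of $x$. We obtain a biholomorphic map $X\to X'$ over $\PP^1$,
which is algebraic by GAGA.
\qed

\end{document}
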